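# Onset of inflation and probability of curvature in closed brane world universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Linde's closed inflationary universe on a Randall–Sundrum brane of arbitrary tension, General Relativity included. For every increasing potential we prove that one threshold in the creation energy separates expansion from collapse, and that below it the curvature is monotonic in that energy. For slow-roll potentials we find where inflation begins, with the exact logarithmic coefficient and constant term. We then bound the probability of obtaining a prescribed curvature. To leading order it is at most $\sqrt r/(4e)$ per unit of $\ln(\Omega-1)$, where $r$ is the tensor-to-scalar ratio, and this constant is optimal. A non-asymptotic bound holds for log-concave potentials. The one percent tuning proposed in earlier work therefore cannot fix $\Omega$.

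## I. Introduction

In the Randall–Sundrum scenario [1], matter lives on a brane of tension $\sigma$ in a five-dimensional anti-de Sitter space. The Friedmann equation acquires a term quadratic in the density [2], which changes slow-roll inflation [3] and its gravitational waves [4]. General Relativity (GR) is the case $\sigma=\infty$. Observations now require $r<0.036$ [5], while still allowing a small positive curvature.

Linde [6] proposed a way to obtain such a curvature. The universe is created on a steep wall of the potential, and the inflaton reaches the foot $\phi_0$ of the wall with some kinetic energy. If this energy is below a threshold by a small fraction $\beta$, the universe stays almost static for a while and then inflates. Linde found numerically that the field covers a distance of about $0.15\ln(1/\beta)$ in the meantime. Inserting the most probable $\beta$, he concluded that a one percent tuning of $\phi_0$ places $\Omega$ slightly above one.

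Del Campo, Herrera and Saavedra [7] carried the model to the brane. They found the threshold for a constant potential, estimated the logarithmic law by a doubling argument, applied it to chaotic potentials, and reached the same conclusion about tuning. Scalar-tensor, tachyonic and Gauss–Bonnet versions followed [8,9]. Initial data for closed inflation have been explored numerically [10,11]. Distributions of $\Omega$ have been computed for open bubbles, in particular models or from assumed ensembles of potentials [12].

Our purpose is to replace the estimates of Refs. [6,7] by proofs covering whole classes of potentials, and to find the resulting distribution of $\Omega$. It turns out to be broad however $\phi_0$ is chosen. In GR, for log-concave potentials with slow-roll parameter at most $1/400$, the probability of having $r<0.036$ and $\Omega-1$ in a given decade is below $8.1\%$. The optimal leading-order figure, for every tension, is $4.0\%$.

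Our main tool is the Kamke comparison theorem [13]. We also use the idea that a shift of the inflaton acts as a time delay [14], and a passage-near-a-saddle argument of the kind familiar from singular perturbation theory [15].

Section II gives the equations and the threshold. Section III solves the constant potential, and Sec. IV treats sloping potentials. Section V derives the distribution of $\Omega$, and Sec. VI comments on the results.

## II. The cosmological equations and the collapse threshold

In Planck units, and without dark radiation, a closed brane obeys [2]

$$
H^2+\frac1{a^2}=F(\rho)\equiv\frac{8\pi}{3}\rho\Big(1+\frac{\rho}{2\sigma}\Big),\qquad \ddot\phi+3H\dot\phi+V'=0. \tag{1}
$$

Here $\rho=K+V$, $K=u^2/2$ and $u=-\dot\phi$. The potential is positive and $C^2$ on an interval $[\phi_e,\phi_0]$. As in Refs. [6,7], the evolution starts at $\phi_0$ with $\dot a=0$, $u>0$ and $K=K_0$. We write $V_0=V(\phi_0)$ and

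$$
S=\sqrt F,\quad \nu=1+\frac V\sigma,\quad s=1+\frac\rho\sigma,\quad \mu=\frac{3KF'}{F},\quad m=\frac\mu s,\quad J=3+2\mu-m^2. \tag{2}
$$

Then $\ddot a/a=F(1-\mu)$, $S^2/u^2=4\pi/m$ and $6K/\rho=\mu+m$. Since $m\le\mu$ and $K<\rho$, we have $m<3$, so $J\ge(3-m)(1+m)>0$.

We use $x=\phi_0-\phi$ as time, and set $\dot a=\sinh\theta$ and $T=\tanh\theta$. Thus

$$
a=\frac{\cosh\theta}{S},\qquad H=ST,\qquad \Omega-1\equiv\frac F{H^2}-1=\frac1{\sinh^2\theta}. \tag{3}
$$

Equations (1) become

$$
\theta_x=g\equiv\frac Su(1-\mu),\qquad u_x=\frac{V'}u-3ST,\qquad \theta(0)=0. \tag{4}
$$

They imply $\rho_x=-3SuT$ and $(\ln a^3u)_x=V'/u^2$. As a function of $(\rho,V)$, $g$ satisfies

$$
\frac{\partial g}{\partial\rho}=-\frac{SJ}{3u^3}<0,\qquad \frac{\partial g}{\partial V}=\frac{S(1+\mu)}{u^3}>0. \tag{5}
$$

We may therefore eliminate $u$ in favour of $g$. With $\lambda=V'/V$,

$$
\theta_{xx}=\Phi(x,\theta,g)\equiv P\,(T-\lambda D),\qquad P=\frac{4\pi J}{m},\qquad D=\frac1{4\sqrt\pi}\,\frac{\sqrt s}{1+s}\,\frac{1+\mu}{\sqrt\mu}\,\frac{6-\mu-m}{J}. \tag{6}
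$$

The static state of Ref. [7] has $\mu=1$. We label it "st", and call $\kappa^2$ the value of $P$ there:

$$
K_{\rm st}=\frac\sigma5\Big(\sqrt{9\nu^2-5}-2\nu\Big),\qquad \kappa^2(V)=4\pi\Big(5s_{\rm st}-\frac1{s_{\rm st}}\Big)=8\pi\sqrt{9\nu^2-5}. \tag{7}
$$

In GR, $K_{\rm st}=V/2$ and $\kappa=4\sqrt\pi$. Whenever $g\ge0$ we have $s\le s_{\rm st}$, and so $\kappa^2\ge16\pi s$.

A system is *cooperative* if the off-diagonal entries of its Jacobian are nonnegative. For such a system, a subsolution that starts componentwise below a supersolution remains below it [13]. By (5), the system (4) is cooperative in $(\theta,-u)$, with strictly positive off-diagonal entries. Lowering $K_0$ therefore raises $\theta$ and $g$ at each $x$. The linearized system gives

$$
\xi\equiv-\partial\theta/\partial K_0>0,\qquad \xi_x>0\qquad(x>0).
$$

Now let $V'>0$. Then $u$ stays away from zero, and $\rho$ is bounded while $\theta\ge0$. A solution can thus fail to reach $\phi_e$ only after it begins to contract.

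Contraction cannot be reversed. Indeed, $F/(3F')-K$ has the sign of $g$, and its derivative

$$
-V'+SuT\,(2+FF''/F'^2)
$$

is negative when $\theta\le0$. Hence $\theta$ is negative after any point with $\theta=0$ and $g\le0$.

The set of $K_0$ for which $\theta>0$ at $\phi_e$ is open. By comparison it is an interval $(0,K_*)$, possibly empty. If $K_*>0$, the solution with $K_0=K_*$ has $\theta\ge0$ by continuity. It therefore reaches $\phi_e$, has $\theta=0$ there, and starts with $g>0$. We have proved the following.

**Result 1.** *For every $\sigma$ and every potential with $V'>0$ there is a unique threshold $K_*\in[0,K_{\rm st}(V_0))$. For $K_0<K_*$ the universe expands all the way to $\phi_e$, and $\Omega$ at each $\phi<\phi_0$ increases strictly with $K_0$. For $K_0>K_*$ it begins to contract before $\phi_e$ and does not bounce in the interval.*

We measure the distance from threshold by $\beta=(K_*-K_0)/V_0$.

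## III. Closed brane world universe with a constant potential

For constant $V$ we have $K=K_0\zeta^3$, where $\zeta=a(0)^2/a^2$. Equation (1) becomes $H^2=(1-\zeta)\Pi(\zeta)$, with

$$
\Pi(\zeta)=F(V)-F'(V)K_0(\zeta+\zeta^2)-\tfrac12F''K_0^2(\zeta+\dots+\zeta^5). \tag{8}
$$

This is positive on $[0,1]$ exactly when $K_0<K_{\rm st}$, so here $K_*=K_{\rm st}$. The total distance covered by the field is

$$
X(K_0)=\int_0^1\sqrt{\frac{K_0\,\zeta}{2(1-\zeta)\Pi(\zeta)}}\;d\zeta, \tag{9}
$$

and $X'(K_0)>0$ because $\Pi$ decreases with $K_0$.

Write $\Pi(\zeta)=\Pi(1)+(1-\zeta)b(\zeta)$, where $b$ is a positive polynomial. At threshold $2b(1)=\kappa^2K_{\rm st}$, and near it

$$
\Pi(1)=\frac{2b(1)\beta V}{3K_{\rm st}}\,[1+O(\beta)].
$$

Subtract from the integrand of (9) the same expression with $b(\zeta)$ replaced by $b(1)$ and the $\zeta$ in the numerator replaced by 1. The subtracted term integrates to $\kappa^{-1}\ln[4b(1)/\Pi(1)]+o(1)$. The difference is uniformly bounded, so dominated convergence gives, as $\beta\to0$,

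$$
\kappa X=\ln\frac{6K_{\rm st}}{\beta V}+c(\nu)+o(1),\qquad c(\nu)=\int_0^1\Bigg[\sqrt{\frac{\zeta\, b(1)}{b(\zeta)}}-1\Bigg]\frac{d\zeta}{1-\zeta}, \tag{10}
$$

with $b$ taken at threshold. In GR, $b\propto2+\zeta$, and the substitution $y^2=3\zeta/(2+\zeta)$ yields

$$
4\sqrt\pi\,X=\ln\frac{18}{\beta}-\sqrt3\ln(2+\sqrt3)+o(1). \tag{11}
$$

Table I compares the exact coefficient $1/\kappa$ with the estimate of Ref. [7].

**Table I.** Coefficient of $\ln(1/\beta)$ for $V=10^{-11}$.

| | Eq. (7) | Ref. [7] |
|---|---|---|
| GR | 0.141 | 0.199 |
| $\sigma=10^{-9}$ | 0.139 | 0.197 |
| $\sigma=10^{-10}$ | 0.128 | 0.180 |

Equation (9) also settles the question of graceful exit. Let the plateau have length $L$, and define $K_L$ by $X(K_L)=L$. For $K_0\le K_L$ inflation never ends. For $K_L<K_0<K_{\rm st}$ the field leaves after $N$ e-folds, where $X(K_0)-L$ equals the part of (9) with $\zeta<e^{-2N}$. At large $N$, the values of $K_0$ giving an exit after at least $N$ e-folds thus fill a range of length

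$$
\frac{\sqrt{2K_L/F(V)}}{3X'(K_L)}\;e^{-3N}\,[1+o(1)].
$$

This holds for every $\sigma$. Contrary to the suggestion in Refs. [7,9], the brane tension does not remove the exponential tuning needed for an exit.

## IV. Closed brane inflation with a sloping potential

From now on $V'>0$, and the brane slow-roll parameter [3] obeys

$$
\epsilon_B\equiv\frac{\lambda^2\nu}{4\pi(1+\nu)^2}\le\epsilon^2\qquad\text{on }[\phi_e,\phi_0]. \tag{12}
$$

Since $s\ge\nu$, this gives $\lambda\le2\sqrt\pi\,\epsilon(1+s)/\sqrt s$. By (6),

$$
\lambda D\le\epsilon\quad\text{when }g=0,\qquad\qquad \lambda DP\le12\pi\epsilon\, s\,(1+\mu)\mu^{-3/2}\quad\text{always}. \tag{13}
$$

### A. An explicit inequality for log-concave potentials

Assume that $\ln V$ is concave, so that $\lambda$ is nondecreasing in $x$. Monomial, Starobinsky and all concave potentials have this property. Take $\epsilon=1/20$ and write $\kappa_0=\kappa(V_0)$.

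**Monotonicity of the coefficients.** Fix $g\ge0$ and raise $V$. In GR, $P$ and $D$ do not change. On the brane, $s$ rises by (5). From $g^2=4\pi s(1-\mu)^2/\mu$,

$$
\frac{d\ln\mu}{d\ln s}=\frac{1-\mu}{1+\mu},\qquad \frac{d\ln m}{d\ln s}=-\frac{2\mu}{1+\mu},
$$

so $P$ rises. Using $4\le6-\mu-m\le6$ and $J\le5$, we also find

$$
\frac{d\ln D}{d\ln s}\le-\frac{s-1}{2(s+1)}-\frac{(1-\mu)^2}{2(1+\mu)^2}-\frac{\mu(1-\mu)}{2(1+\mu)}+\frac{1-m}4 .
$$

The first term is at most $-(1-1/s)/4$, and the next two add up to at most $-(1-\mu)/4$. The total is then at most $-(1-\mu)(1-1/s)/4\le0$.

Thus, at fixed $g\ge0$, $P$ is nonincreasing and $\lambda D$ is nondecreasing in $x$. In particular, $\partial\Phi/\partial x\le0$ wherever $g\ge0$ and $\Phi\ge0$.

**A reference solution.** Suppose that $g\ge0$ on $[0,x_2]$ and $g(x_2)=0$. Then $T\le\lambda D\le\epsilon$ at $x_2$. Beyond $x_2$, the constant pair $(\theta(x_2),0)$ is a supersolution of the cooperative system $\theta_x=g$, $g_x=\Phi$. Hence $T\le\epsilon$ along the whole solution.

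Such a solution also starts near the static state. Suppose that $\mu\ge0.8$ on $[x,x_2]$. Integrating $g\,dg/d\theta\ge-\lambda DP$, and using (13) and the decrease of $s$, we get at $x$

$$
\frac{(1-\mu)^2}{\mu}\le6\times2.52\;\epsilon\,\operatorname{artanh}\epsilon<0.038 .
$$

This forces $\mu>0.82$. By continuity, $\mu(0)>0.82$.

It follows that $g$ never vanishes when $K_0$ is small. Let $K_c\le K_*$ be the supremum of those $K_0$ with $g>0$ on the whole interval. The solution with $K_0=K_c$ has $g_c\ge0$, and $g_c$ has a zero. So $T_c\le\epsilon$ and $\mu_c(0)>0.82$.

Any solution that reaches $T>\epsilon$ has $g>0$ throughout, and $K_0<K_c$. We now fix such a solution.

**A lower bound on $\xi$.** Put $Z=\int_\rho^\infty d\rho'/F^2$ and $E=u/S^3$. Then $Z_x=3ET$, and at fixed $V$,

$$
E_Z=-g,\qquad g_Z=\frac{S^5J}{3u^3}.
$$

For $\mu\le1$ we have $J\ge3$, $\partial\ln S/\partial\ln u=\mu/3$, $\partial\ln\mu/\partial\ln u\le2$ and $\partial m/\partial u>0$. Therefore

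$$
\frac{\partial\ln g_Z}{\partial\ln u}\le\frac{5\mu}3+\frac{4\mu}3-3\le0 .
$$

Since $Z$ decreases with $u$, $g$ is convex in $Z$ where $g\ge0$.

By the linearized equations, $(A_1,A_2)=(K_*-K_0)\cosh^3\theta\;(\xi,-\partial Z/\partial K_0)$ solves the cooperative system

$$
A_{1,x}=3gTA_1+g_ZA_2,\qquad A_{2,x}=3E\operatorname{sech}^2\theta\;A_1. \tag{14}
$$

Compare it with $\Psi_1=(T-T_c)\cosh^2\theta$ and $\Psi_2=Z-Z_c$, which are nonnegative. Convexity and $E\le E_c$ give

$$
\Psi_{1,x}=2gT\Psi_1+g-g_c\frac{\cosh^2\theta}{\cosh^2\theta_c}\le3gT\Psi_1+g_Z\Psi_2,
$$

$$
\Psi_{2,x}=3ET-3E_cT_c\le3E\operatorname{sech}^2\theta\;\Psi_1 .
$$

Initially $\Psi_1=A_1=0$, and $\Psi_2\le A_2$ because $F$ increases. Hence $A_1\ge\Psi_1$, which implies

$$
\frac{\partial\theta}{\partial\ln\beta}=(K_*-K_0)\,\xi\ge\frac{T-\epsilon}{\cosh\theta}. \tag{15}
$$

**Propagation to late times.** The Wronskian $W=g\xi_x-g_x\xi$ starts positive and obeys

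$$
W_x=\frac{\partial\Phi}{\partial g}\,W-\frac{\partial\Phi}{\partial x}\,\xi .
$$

Where $W<0$ we would have $\Phi=g_x>0$, and so $W_x\ge(\partial\Phi/\partial g)W$. By Gronwall's inequality $W$ cannot become negative. Therefore $\xi/g$ is nondecreasing, and it suffices to apply (15) at one point.

**The constant.** We use the point where $T=7/25$ and $\cosh\theta=25/24$. For $g\ge0$,

$$
P=3g^2+4\pi(5s-1/s)+4\pi(1-\mu)(3s+1/s)\le3g^2+\kappa_0^2+2\kappa_0g .
$$

Since $g\,dg/d\theta\le PT$, the quantity $M(g/\kappa_0)-\ln\cosh\theta$ is nonincreasing, where

$$
M(y)=\int_0^y\frac{y'\,dy'}{1+2y'+3y'^2}=\frac16\ln(1+2y+3y^2)-\frac1{3\sqrt2}\arctan\frac{\sqrt2\,y}{1+y}.
$$

Let $K_0\ge0.98K_*$. As $\mu/K$ decreases with $K$, we have $\mu(0)\ge0.98\,\mu_c(0)>0.8$, and so $g(0)^2\le\kappa_0^2/80$. At the chosen point,

$$
M(g/\kappa_0)\le\frac1{160}+\ln\frac{25}{24}<0.048<M(0.44).
$$

Thus $g<0.44\,\kappa_0$ there, while the right side of (15) is $0.2208$. This proves the following.

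**Result 2.** *Let $V$ be log-concave, with $V'>0$ and $\epsilon_B\le1/400$, and let $0.98K_*\le K_0<K_*$. For every $\sigma$, at every field value where $\Omega\le12$,*

$$
\frac{\partial\theta}{\partial\ln\beta}\ge\frac{g}{2\kappa_0}. \tag{16}
$$

The proof also works for $\epsilon=1/7$, which covers the quadratic and quartic models of GR at sixty e-folds. One replaces $(0.8,\,0.82,\,7/25,\,0.44)$ by $(0.45,\,0.46,\,2/5,\,0.93)$ and uses $M(0.41)-\frac12\ln0.84<M(0.93)$. This gives (16) with $4\kappa_0$ in place of $2\kappa_0$, for $\Omega\le6$.

### B. Sharp asymptotics for general slow-roll potentials

We now drop log-concavity and take $\epsilon$ small. Define

$$
\tau=\int_\phi^{\phi_0}\kappa\,d\phi,\qquad q=\theta_\tau=\frac g\kappa,\qquad \ell=\frac\lambda\kappa\le\epsilon .
$$

We assume $0<\beta\le\epsilon$, and the second slow-roll condition in the form $|\ell_\tau|\le\eta$, with $\epsilon^2\le\eta\le\epsilon$.

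In terms of $w=\sqrt{K/V}$ and $z=1/\nu$, Eqs. (4) read

$$
\theta_\tau=\frac{h(1-\mu)}w,\qquad w_\tau=-3hT+\frac\ell2\Big(w+\frac1w\Big),\qquad z_\tau=\ell z(1-z), \tag{17}
$$

where

$$
h^2=\frac{(1+w^2)\,[1+z+(1-z)w^2]}{12\sqrt{9-5z^2}},\qquad \mu=\frac{3wh_w}{h}.
$$

Eliminating $w$ gives

$$
\theta_{\tau\tau}=\hat P(q,z)\,T-\ell\,\hat R(q,z),\qquad \hat P(0,z)=1 . \tag{18}
$$

These functions are smooth on the closed interval $0\le z\le1$. All constants below are therefore independent of $\sigma$, of the potential and of the length of the field interval.

**The threshold solution.** Suppose that $\theta\ge0$ on an interval and attains its maximum where $q=0$ and $q_\tau\le0$. By (13), $\theta=O(\epsilon)$ on the interval. Each point then lies within unit distance of one where $q=O(\epsilon)$: either the maximum, or a point given by the mean value theorem. By (18), $q_\tau=O(\epsilon)$ while $q$ is small. Hence $q=O(\epsilon)$ throughout.

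Applied at a first zero of $q$, this shows that a solution with a fixed $q(0)>0$ keeps $q>0$. So $K_*>0$. Applied to the threshold solution, it gives $\theta_*,q_*=O(\epsilon)$. By (5),

$$
d\equiv q(0)-q_*(0)=\Big(\frac{\kappa}{3S_{\rm st}u_{\rm st}}\Big)_{V_0}\beta V_0\,[1+O(\epsilon)],\qquad \frac{\partial\ln d}{\partial\ln\beta}=1+O(\epsilon).
$$

**The almost static stage.** Let $U=\theta+q$, and let $\tau_1$ be the first time at which $U=\sqrt\epsilon$. By comparison, every solution lying between ours and the threshold solution has $\theta,q=O(\sqrt\epsilon)$ on $[0,\tau_1]$. There $(\theta-q)_\tau=-(\theta-q)+O(\epsilon)$, so $\theta-q=O(\epsilon)$.

For these solutions, normalize the variation as $\xi=\partial\theta/\partial q(0)$. It obeys

$$
\xi_{\tau\tau}=(1+\alpha_1)\xi+\alpha_2\xi_\tau,\qquad \alpha_i=O(\theta+|q|+\epsilon).
$$

With $v=\xi+\xi_\tau$, $n=\xi/v\in[0,1]$ and $\alpha=\alpha_1n+\alpha_2(1-n)$, this becomes

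$$
(\ln v)_\tau=1+\alpha,\qquad n_\tau=1-2n-n\alpha,\qquad v(0)=1,\quad n(0)=0 .
$$

The difference $U-U_*$ is the integral of $v$ over $q(0)$, so its logarithmic growth rate lies between $1/2$ and $2$. Since $d=O(\epsilon)$,

$$
\int_0^{\tau_1}(U-U_*)\,d\tau=O(\sqrt\epsilon),\qquad e^{-2\tau_1}=O(\sqrt\epsilon).
$$

Along any intermediate solution, the $\alpha_i$ differ from their threshold values by $O(U-U_*)$. The equation for $n$ is contracting, so $\int|n-n_*|\,d\tau=O(\sqrt\epsilon)$ as well. It follows that $v=v_*[1+O(\sqrt\epsilon)]$ and $n(\tau_1)=\frac12+O(\sqrt\epsilon)$. Consequently, at $\tau_1$,

$$
\theta,\quad q,\quad q_\tau,\quad \xi d,\quad \xi_\tau d\qquad\text{all equal}\qquad \tfrac12\sqrt\epsilon+O(\epsilon). \tag{19}
$$

To find $\tau_1$ we need $v_*$. On the threshold solution, $\alpha_i=O(\epsilon)$ and $n=\frac12+O(e^{-2\tau}+\epsilon)$, so

$$
\ln v_*=\tau+\frac12\int(\alpha_1+\alpha_2)\,d\tau+O(\epsilon+\epsilon^2\tau).
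$$

Here $\alpha_1=\hat P_q(0,z)\,\theta_\tau+O(\epsilon^2)$. Integration by parts puts its contribution inside the error term.

By Liouville's formula, $\exp\int\alpha_2\,d\tau$ is the Jacobian of the flow in $(\theta,q)$. The divergence of (4) is $[\ln(S/a^3u)]_x$, and $|\partial q/\partial u|=\kappa/(3S)$ at the static state. This Jacobian is therefore $[\mathcal A(V)/\mathcal A(V_0)][1+O(\epsilon)]$, with $\mathcal A=\kappa S_{\rm st}^3/u_{\rm st}$. Writing $\theta_1=\theta(\tau_1)$, we obtain

$$
\tau_1=\ln\frac{2\theta_1}{d}+\frac12\ln\frac{\mathcal A(V_0)}{\mathcal A(V(\tau_1))}+O(\sqrt\epsilon+\epsilon^2\tau_1). \tag{20}
$$

**The transition to inflation.** Let $\psi=E/E_{\rm st}$, a smooth function of $(w,z)$. It has a simple zero at $w=0$ and increases to 1 at $w_{\rm st}$. Since $\partial\ln E/\partial g=-3g/P$, we have $\ln\psi=-\frac32q^2+O(q^3)$.

Now $\psi\cosh^3\theta=a^3u/E_{\rm st}$ and $d\ln E_{\rm st}/dV=-1/u_{\rm st}^2$. While $q>0$, therefore,

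$$
\frac{d}{d\theta}\big(\psi\cosh^3\theta\big)=\frac{\ell\psi}{2q}\Big(\frac1{w^2}-\frac1{w_{\rm st}^2}\Big)\cosh^3\theta=O(\epsilon\cosh^3\theta).
$$

The last bound holds because the apparent singularities at $w=0$ and $w=w_{\rm st}$ cancel. With (19) we get $\psi=\operatorname{sech}^3\theta+O(\epsilon T)$. This stays below 1, so $q$ remains positive.

Let $\bar q(\theta,z)>0$ solve $\psi=\operatorname{sech}^3\theta$. It describes the solution of Sec. III that leaves the static state. We have $\bar q=\theta+O(\theta^2)$ at small $\theta$ and $1/\bar q=O(e^{-3\theta})$ at large $\theta$, while $\partial_z(1/\bar q)=O(e^{-3\theta})$ throughout. Inverting $\psi$ gives

$$
p\equiv\frac1q=\frac1{\bar q}+O\Big(\frac{\epsilon}{T^2}\Big)\qquad(\theta\ge\theta_1). \tag{21}
$$

Define the beginning of inflation, $\phi_{\inf}$, by $\theta=\ln(1/\epsilon)$. Between $\tau_1$ and this point, $\ln V$ and $z$ change by $O(\epsilon\ln\frac1\epsilon)$. Integrating (21), and using the integrand of (9) at threshold,

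$$
\tau_{\inf}-\tau_1=\int_{\theta_1}^\infty\frac{d\theta}{\bar q}+O(\sqrt\epsilon)=c(\nu)-\ln(1-\zeta_1)+O(\sqrt\epsilon).
$$

Here $\zeta_1$ is the value of $\zeta$ at $\theta_1$. From $K=K_{\rm st}\zeta^3$ and (5),

$$
1-\zeta_1=\frac{S_{\rm st}u_{\rm st}\,\theta_1}{\kappa K_{\rm st}}\,[1+O(\theta_1)].
$$

When we add (20), $\theta_1$ cancels, and we arrive at (23) below.

**The inflationary stage.** With $\theta$ as time, (18) becomes

$$
\tau_{\theta\theta}=-\tilde P\,T+\ell\tilde R,\qquad \tilde P=p^3\hat P,\quad \tilde R=p^3\hat R .
$$

By (17), $\tilde P$ and $\tilde R$ are smooth in $(p,z)$ up to $p=0$, where $\tilde P=3p+O(p^2)$. The function $Q=\xi d/q$ is proportional to the variation of $\tau$ at fixed $\theta$. It therefore satisfies $Q_{\theta\theta}+\Gamma Q_\theta=\Xi Q$, with

$$
\Gamma=\tilde P_pT-\ell\tilde R_p,\qquad \Xi=\ell_\tau\tilde R+\ell z(1-z)\big(\ell\tilde R_z-\tilde P_zT\big).
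$$

By (21), $\Gamma=3/\theta+O(1)$ for $\theta_1\le\theta\le1$, and $\Gamma=3+O(e^{-2\theta}+\epsilon)$ for $\theta\ge1$. In both ranges,

$$
\Gamma\ge2\coth\theta-Ce^{-\theta},\qquad T|\Xi|\le C\big(\eta+\epsilon/\theta^2\big).
$$

The integrating factor from $\theta'$ to $\theta$ is then at most $C(\sinh\theta'/\sinh\theta)^2$. Its integral over $\theta>\theta'$ is at most $C\tanh\theta'$. By (19), $Q=1+O(\sqrt\epsilon)$ and $Q_\theta=O(1)$ at $\theta_1$. Two integrations give

$$
|Q-1|\le C\sqrt\epsilon+C\int_{\theta_1}^\theta\Big(\eta+\frac{\epsilon}{\theta'^2}\Big)|Q|\,d\theta' ,
$$

and Gronwall's inequality yields (22).

**Result 3.** *Under the hypotheses of this subsection, uniformly in $\sigma$ and in the potential,*

$$
\frac{\partial\theta}{\partial\ln\beta}=\frac g\kappa\,\big[1+O(\sqrt\epsilon+\eta\theta)\big]\qquad(1\le\theta\le1/\eta). \tag{22}
$$

*If $\phi_{\inf}$ lies in the interval, then with $V=V(\phi_{\inf})$ and $\mathcal W=S_{\rm st}^5u_{\rm st}/\kappa$,*

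$$
\int_{\phi_{\inf}}^{\phi_0}\kappa\,d\phi=\ln\frac{6K_{\rm st}(V)}{\beta V_0}+c(\nu)+\frac12\ln\frac{\mathcal W(V_0)}{\mathcal W(V)}+O(\sqrt\epsilon+\epsilon^2\tau_{\inf}). \tag{23}
$$

For the chaotic potentials $V\propto\phi^k$ in GR, and with the same error, this reads

$$
4\sqrt\pi\,(\phi_0-\phi_{\inf})=\ln\frac{18}\beta-\sqrt3\ln(2+\sqrt3)+\frac k2\ln\frac{\phi_0}{\phi_{\inf}}. \tag{24}
$$

## V. The probability distribution of $\Omega$

Let $\phi_p\in[\phi_e,\phi_0)$ be the field value at which the pivot scale leaves the horizon. Below, $\theta$, $\Omega$, $\kappa$ and $r$ are evaluated there.

The present value of $\Omega-1$ is larger by the factor $(\dot a_p/\dot a_{\rm now})^2$. As usual, we take this factor to be fixed by the later history. For the pivot $0.05\,{\rm Mpc}^{-1}$, the range $10^{-4}<\Omega_{\rm now}-1<10^{-1}$ lies within $7<\theta<11$.

**The tensor-to-scalar ratio.** We define $r$ by its standard slow-roll expression [3,4],

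$$
r=64\pi\mathcal F^2\,\frac{u^2}{H^2},\qquad \mathcal F^{-2}=\nu-(\nu^2-1)\operatorname{artanh}\frac1\nu . \tag{25}
$$

Then $\kappa^2u^2/H^2=Br/4$, where, with $z=1/\nu$,

$$
B=\frac{\kappa^2}{16\pi\mathcal F^2}=\sqrt{1-\frac{5z^2}9}\;\sum_{j\ge0}\frac{3z^{2j}}{(2j+1)(2j+3)} .
$$

We claim that $B\le1$. Subtract the series from the Taylor series of $(1-5z^2/9)^{-1/2}$. The resulting coefficients $c_j$ are nonnegative for $j\le3$ and negative for $j=4$. They stay negative afterwards, because successive Taylor coefficients have ratio below $5/9$, while those of the series have ratio at least $9/13$. Both series equal $3/2$ at $z=1$, so $\sum c_jz^{2j}\ge z^6\sum c_j=0$.

Thus $B\le1$, with equality in GR and in the high-energy limit. For $g\ge0$ it also follows that $\mu=4\pi su^2/S^2\le r/16$.

**The creation probability.** Following Refs. [6,7], we give the creation energy $\rho_0=V_0+K_0$ the weight $e^{-I}d\rho_0$, with $I=\pi/F(\rho_0)$. We discard the universes with $K_0\ge K_*$. Let $f(\beta)$ be the resulting normalized density.

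Put $\bar\beta=1/I_\beta(0)$ and $y=\beta/\bar\beta$. In GR $\bar\beta\simeq6V_0$, which is $6\times10^{-11}$ in the example of Refs. [6,7]. Direct differentiation gives $0\le I_{\beta\beta}\le4I_\beta$, so

$$
y\le I(\beta)-I(0)\le y+O(\bar\beta y^2).
$$

Under the hypotheses of either Result 2 or Result 3, $K_*/V_0$ lies between $0.1$ and $1/2$. Normalizing, we find

$$
\beta f(\beta)=ye^{-y}+O(\bar\beta)\le\frac1e+O(\bar\beta). \tag{26}
$$

The ranges of $\beta$ omitted from Results 2 and 3 have probabilities $O(e^{-0.002/\bar\beta})$ and $O(e^{-\epsilon/\bar\beta})$, respectively.

By Result 1 the map $\beta\mapsto\Omega$ is one-to-one. Equations (3), (4) and (25) then give the probability density exactly:

$$
\frac{d\mathcal P}{d\ln(\Omega-1)}=\frac{T\,\beta f(\beta)}{2\,\partial\theta/\partial\ln\beta},\qquad \frac\kappa g=\frac{T\sqrt{Br}}{2(1-\mu)}. \tag{27}
$$

Inserting (16) or (22), we reach the main result.

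**Result 4.** *Under the hypotheses of Result 2, and for $r<16$,*

$$
\frac{d\mathcal P}{d\ln(\Omega-1)}\le\Big[\frac1e+O(\bar\beta)\Big]\,\frac{\kappa_0}{\kappa}\,\frac{\sqrt r}{2(1-r/16)} . \tag{28}
$$

*Under the hypotheses of Result 3, when $\mathcal R=\sqrt\epsilon+\eta\theta+e^{-2\theta}+\bar\beta$ is small,*

$$
\frac{d\mathcal P}{d\ln(\Omega-1)}=\frac{\sqrt{Br}}4\,\big[ye^{-y}+O(\mathcal R)\big]\le\frac{\sqrt r}{4e}\,\big[1+O(\mathcal R)\big]. \tag{29}
$$

*Both statements hold for every brane tension.*

The factor $\kappa_0/\kappa$ equals 1 in GR. By (7), it is at most $\sqrt{V_0/V(\phi_p)}$ in general.

The constant $1/(4e)$ cannot be lowered. In GR, take an exponential potential of small slope on a long interval, with $\beta=\epsilon$ and $\phi_p=\phi_{\inf}$. Multiplying $V$ by a constant leaves $\theta(x)$ unchanged at fixed $\beta$, and rescales $\bar\beta$. We can thus arrange $y=1$, while $\mathcal R\to0$ as $\epsilon\to0$.

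Now integrate over one decade of $\Omega-1$, keeping the universes with $r<0.036$. Equation (28) bounds the probability by $0.081\,\kappa_0/\kappa$, up to the negligible terms in $\bar\beta$. The leading term of (29) bounds it by $0.21\sqrt r$, or $4.0\%$.

The form of the weight matters little. Any weight that is nondecreasing in $\rho_0$ satisfies $\beta f(\beta)\le\int_0^\beta f\le1$. Both density bounds then hold with $1/e$ replaced by 1.

**Selection of observers.** Suppose that we also discard universes with $\Omega>\Omega_A$, that is, with $\beta<\beta_A$. The argument for (26) gives $(\beta-\beta_A)f\le1/e+O(\bar\beta)$.

Put $\Lambda=\ln[(\Omega_A-1)/(\Omega-1)]$, and add $e^{-2\theta_A}$ to $\mathcal R$. Since $q$ increases with $\beta$, integrating (22) gives $\ln(\beta/\beta_A)\ge[1-O(\mathcal R)]\,\Lambda/(2q)$. The inequality $1/(1-e^{-y})\le1+1/y$ then leads to

$$
\frac{d\mathcal P}{d\ln(\Omega-1)}\le\frac1e\Big(\frac{\sqrt r}4+\frac1\Lambda\Big)\big[1+O(\mathcal R)\big]. \tag{30}
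$$

With the cut at $\Omega_{\rm now}-1=1$ and $r<0.036$, the decade $10^{-3}<\Omega_{\rm now}-1<10^{-2}$ has probability at most $19\%$ to leading order.

## VI. Comments and discussion

We have extended the threshold between collapse and expansion from a constant potential to every increasing potential. Equation (23) replaces the estimate of $\phi_{\inf}$ in Ref. [7]. It corrects the coefficient of the logarithm, and supplies the constant term and the effect of the slope.

The conclusion about tuning changes. Adjusting $\phi_0$ moves the centre of the distribution of $\Omega$, as argued in Refs. [6,7], but it cannot make the distribution narrow. The spread of $\ln\beta$ is of order one, so the beginning of inflation is uncertain by $\Delta\phi\sim1/\kappa$. This amounts to about $2/\sqrt r$ e-folds, which is more than ten for the allowed values of $r$. A decade of $\Omega-1$ spans only $1.15$ e-folds. The brane does not help, because its larger $\kappa$ is offset by its larger tensor amplitude, as expressed by $B\le1$.

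These statements concern the model of Refs. [6,7], with an instantaneous fall from the wall followed by classical homogeneous evolution. The creation weight and the slow-roll formula (25) are inputs. We have not evaluated the error constants in Result 3, so the figures of $4.0\%$ and $19\%$ are leading-order values, whereas (28) involves no slow-roll expansion of the dynamics. We have not computed the perturbation spectrum on scales close to the curvature radius.
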